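\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb, mathrsfs, enumitem, hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corollaryA}{Corollary A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{propositionC}{Proposition C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\numberwithin{equation}{section}

\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dlog}{dlog}

\title{Singularities of Foliations and Local Quotients}
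\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an algebraically integrable foliation on a normal variety has a quotient of finite type \'etale locally around any log-canonical point, and that the formal first integrals are a direct summand of the complete local ring.
At a canonical point, the quotient map induces the foliation.
Bongiorno obtained such quotients for foliations presenting an algebraic stack with affine diagonal and finite generic stabilisers; we need neither a stack nor local freeness.
This proves the \'etale local form of a conjecture of Cascini and Spicer.
We also show that its global form fails on a smooth toric threefold.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Quotients by reductive groups owe their good properties to the Reynolds operator.
A foliation offers no group to average over, and its first integrals can behave as badly as the invariants of a unipotent group.
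We show that, when the leaves are algebraic, log-canonicity is a substitute for reductivity.

\begin{mainthm}
Let $\F$ be an algebraically integrable foliation on a normal variety $X$ over an algebraically closed field $k$ of characteristic zero, and let $x \in X$ be a closed point.
\begin{enumerate}
\item If $\F$ is log-canonical at $x$, there are an \'etale neighbourhood $(U,u) \to (X,x)$ and a dominant morphism $q : U \to Q$ to a normal affine variety such that
\[
\OO^h_{Q,q(u)} = (\OO^h_{X,x})^{\F} \quad\text{and}\quad \hat{\OO}_{Q,q(u)} = (\hat{\OO}_{X,x})^{\F}.
\]
Moreover, $\hat{\OO}_{Q,q(u)} \subseteq \hat{\OO}_{X,x}$ splits as an inclusion of $\hat{\OO}_{Q,q(u)}$-modules.
\item If $\F$ is canonical at $x$, then $\F|_U$ and $\TT_{U/Q}$ agree at the generic point of $U$.
\end{enumerate}
\end{mainthm}

Here $\OO^h$ is the henselisation, and $(-)^{\F}$ is the subring of \emph{first integrals}, i.e.\ of elements killed by $\F$.
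Following \cite{Bon26}, a foliation is a coherent involutive subsheaf of $\TT_X$, which need not be saturated.
It is \emph{(log-)canonical} at $x$ if it is $\mathbb{Q}$-Gorenstein at $x$ and every divisor whose centre contains $x$ has non-negative (log-)discrepancy.

The splitting controls the singularities of the quotient, and the theorem applies to stacks with arbitrary stabilisers.

\begin{corollaryA}
In part (1), if $X$ has rational singularities (resp.\ is of klt type) at $x$, then the same holds for $Q$ at $q(u)$.
\end{corollaryA}

\begin{corollaryB}
Let $X \to \mathcal{X}$ be a smooth morphism from a variety to a connected normal quasi-separated algebraic stack of finite type over $k$, whose generic stabiliser has dimension $e$.
Let $\F$ be the image of $\TT_{X/\mathcal{X}} \to \TT_X$, or its saturation.
If $\F$ is log-canonical at $x$, then part (1) applies, and $q$ factors as $U \to \mathcal{U} \to Q$ with $\mathcal{U}$ representable and \'etale over $\mathcal{X}$.
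If $\F$ is canonical at $x$, then $\dim Q = \dim \mathcal{X} + e$.
\end{corollaryB}

\subsection*{Motivation}

Our starting point is the Main Theorem of \cite{Bon26}.
It concerns the locally free foliation induced by a presentation of a stack with affine diagonal and finite generic stabilisers.
At a log-canonical point, the stabiliser is a finite extension of a torus, so a good moduli space exists \'etale locally.
At a canonical point, this space has stable points, and thus induces the foliation (\cite[Corollary B]{Bon26}).

The assertion about stabilisers has since been generalised by Belotto da Silva and Spicer, who characterise log-canonical locally free foliations on manifolds by their linear parts (\cite[Theorem 1.1]{BS26}).
We generalise the assertions about quotients.
In the setting of \cite{Bon26}, our $Q$ is the quotient by the torus.
In general one cannot ask for reductive stabilisers or good moduli spaces, as $B\mathbb{G}_a$ shows, but the Reynolds operator survives.
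Part (1) also gives an \'etale local answer to the finite generation conjecture of \cite[Remark 3.3.5]{Bon21}.

Cascini and Spicer conjectured that a canonical algebraically integrable foliation on a $\mathbb{Q}$-factorial klt projective variety is induced by a morphism to a projective variety (\cite[Conjecture 6.4.2]{CSa}, in the form recalled in \cite{Bon26}).
Such a foliation is induced by an almost holomorphic map (\cite[Theorem 5.4]{CSb}).
It is induced by a morphism if it is weakly regular (\cite[Theorem 6.1]{Dru21}) or F-dlt (\cite[Theorem 2.1.9]{CHLX}).
Part (2) proves the conjecture \'etale locally, on any normal variety.
The local quotients, however, need not glue.

\begin{propositionC}
There is a canonical algebraically integrable foliation of rank one on a smooth projective toric threefold such that every morphism to a variety which is constant on general leaves is constant.
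\end{propositionC}

\subsection*{Key Examples}

The level sets of $x^3+y^3+z^3$ define a canonical foliation on $\mathbb{A}^3$.
It is not locally free, and all its vector fields have zero linear part.
Thus there is, in general, no torus behind the Main Theorem.

None of the hypotheses on $\F$ can be dropped.
The vector field $\delta = x\partial_z + y\partial_w$ on $\mathbb{A}^4$ is algebraically integrable, with first integrals $x$, $y$ and $xw-yz$, but it is not log-canonical.
A retraction $R$ as in part (1) would give $xw-yz = xR(w) - yR(z)$.
This is impossible in degree two, since $x$ and $y$ span the linear first integrals.
The vector field $t\partial_t + \delta$ on $\mathbb{A}^5$ is log-canonical and has the same formal first integrals, so part (1) also needs algebraic integrability.
The radial foliation on $\mathbb{A}^2$ shows that part (2) fails at log-canonical points.

For Proposition C, we blow up the source and the sink of the diagonal $\mathbb{G}_m$-action on $(\mathbb{P}^1)^3$.
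The orbits identify the two exceptional planes through the standard Cremona transformation, and this obstructs a global quotient (\S\ref{subsec:canonical}).

\subsection*{Main Ideas}

We replace averaging over a torus by integration over cycles in the leaves.
As in \cite{Bon26}, we rely on semistable reduction.

\begin{enumerate}[label=\textnormal{(\Roman*)}, itemsep=0.5em]
\item After a finite cover, $\F$ has a leafwise volume form $\omega$, and there is a modification $h : Y \to X$ on which it is induced by a semistable morphism $f : Y \to Z$ (\S\ref{sec:forms}).
\item At each point of $T = h^{-1}(x)$, we can evaluate $\eta/\omega$, where $\eta$ is a logarithmic top form on the fibre of $f$.
Hodge theory lifts this functional to a canonical cycle (\S\ref{subsec:evaluation} and \S\ref{subsec:lifting}).
\item As $T$ is compact, these cycles are locally constant along $T$.
The periods of $g\omega$ are therefore holomorphic first integrals on $X$ (\S\ref{subsec:gluing}).
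\item If $x$ is a log-canonical centre, which we can arrange, one of the cycles lies over $x$.
The periods then form a Reynolds operator, and nested Artin approximation algebraises its image (\S\ref{sec:quotient}).
\item If $\F$ is canonical, $\omega$ is cohomologous on a general leaf to a multiple of any given non-zero function.
This forces every rational first integral to be a ratio of periods (\S\ref{subsec:canonical}).
\end{enumerate}

The idea of deforming coherent cohomology classes by first lifting them to topological ones is due to Du Bois and Jarraud \cite{DJ74}; see also \cite{KK10}.

\subsection*{Notation and Assumptions}

Throughout, $k$ is algebraically closed of characteristic zero, $X$ is a normal variety over $k$ with function field $L$, and $x$ is a closed point with maximal ideal $\m$.
We fix a subfield $k \subseteq K \subseteq L$, and set $r = \trdeg(L/K)$ and $c = \trdeg(K/k)$.
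A foliation is algebraically integrable if its generic fibre is $\mathrm{Der}_K(L)$ for some such $K$.
We assume $r \geq 1$, the case $r=0$ being trivial.
Whenever we enlarge $L$, we keep the same $K$, and we always tacitly replace $K$ by its algebraic closure in $L$.

We write $A = \OO^h_{X,x}$ and $\hat{A} = \hat{\OO}_{X,x}$.
Derivations of $L$ extend to $\Frac \hat{A}$ by continuity.
We let $B \subseteq A$ and $C \subseteq \hat{A}$ be the subrings killed by $\mathrm{Der}_K(L)$.
A divisorial valuation is a positive rational multiple of some $\ord_E$.

\section{Singularities of Volume Forms}
\label{sec:forms}

We restate the hypotheses in terms of a relative volume form (\S\ref{subsec:discrepancies}), read them off a semistable model (\S\ref{subsec:semistable}), and turn $x$ into a log-canonical centre (\S\ref{subsec:centre}).

\subsection{Discrepancies}
\label{subsec:discrepancies}

A divisorial valuation of $L$ is \emph{horizontal} if it is trivial on $K$, and \emph{vertical} otherwise.
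We set $\epsilon(E) = 1$ if $\ord_E$ is horizontal, and $\epsilon(E)=0$ otherwise.
The vertical divisors are precisely the invariant ones.
For a non-zero $\omega \in \Omega^r_{L/K}$, define
\[
a_v(\omega) = \max \, v\left( \frac{\omega}{\dlog g_1 \wedge \dots \wedge \dlog g_r} \right),
\]
where $(g_i)$ runs over the transcendence bases of $L/K$.
Put $a_v = 0$ if $v$ is trivial, and $a_E = a_{\ord_E}$.

Over the valuation ring $\OO_E$, the denominators generate the image of $\Omega^r(\log E)$ in $\Omega^r_{L/K}$.
This module is free of rank one, so the maximum is attained.
It is the canonical sheaf of the log-regular foliation on $\OO_E$ extending $\mathrm{Der}_K(L)$.
Hence, if $\omega$ generates $\omega_{\F}$, then $a_E(\omega)$ is the log-discrepancy of $E$ and $a_E(\omega) - \epsilon(E)$ is its discrepancy (\cite[\S 1.4]{Bon26}).

\begin{lemma}
\label{lem:discrepancy}
Let $L'/L$ be a finitely generated extension of transcendence degree $n$, and let $v'$ be a divisorial valuation of $L'$ with restriction $v$.
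\begin{enumerate}
\item If $n = 0$, then $a_{v'}(\omega) = a_v(\omega)$.
\item If $t_1, \dots, t_n$ is a transcendence basis, then $a_{v'}(\omega \wedge \dlog t_1 \wedge \dots \wedge \dlog t_n) \geq a_v(\omega)$.
Equality holds if $L' = L(t)$ and $v'$ is a monomial extension of $v$.
\item The image of $\Omega^r_{\OO_E}$ in $\Omega^r_{L/K}$ is generated by a form with $a_E = \epsilon(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because, in characteristic zero, the extension of valuation rings is logarithmically \'etale.
The inequality in (2) follows from the definition.
For the equality, we may extend $L$ finitely and rescale the $t_i$ by elements of $L$, so that $v'(t_i)=0$.
Then $v'$ corresponds to $E \times \mathbb{G}_m^n$ and the claim is clear.
For (3), let $t$ be a uniformiser.
If $E$ is horizontal, $t$ is part of a system of coordinates over $K$.
If $E$ is vertical, $ut^m \in K$ for some unit $u$ and $m \neq 0$, so $\dlog t = -\frac{1}{m}\dlog u$ in $\Omega^1_{L/K}$.
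\end{proof}

\begin{definition}
A non-zero form $\omega \in \Omega^r_{L/K}$ is \emph{admissible} at $x$ if
\begin{enumerate}[label=(A\arabic*)]
\item $dg_1 \wedge \dots \wedge dg_r \in \OO_{X,x}\,\omega$ for all $g_1, \dots, g_r \in \OO_{X,x}$, and
\item $a_v(\omega) \geq 0$ for every divisorial $v$ whose centre contains $x$.
\end{enumerate}
An admissible form is \emph{strict} if the inequality in (A2) is strict for horizontal $v$.
It is \emph{centred} if equality holds for some $v$ whose centre is $x$.
\end{definition}

By Lemma \ref{lem:discrepancy}(3), condition (A1) means that $a_E(\omega) \leq \epsilon(E)$ for all prime divisors $E \subseteq X$ through $x$.

\begin{lemma}
\label{lem:index}
If $\F$ is log-canonical (resp.\ canonical) at $x$, then some normal finite cover of $X$ carries a form which is admissible (resp.\ strict) at a point over $x$.
\end{lemma}

\begin{proof}
Let $\phi\,\omega_0^{\otimes m}$ generate $\omega_{\F}^{[m]}$ at $x$, with $\phi \in L$ and $\omega_0 \in \Omega^r_{L/K}$.
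Normalise $X$ in $L(\phi^{1/m})$ and set $\omega = \phi^{1/m}\omega_0$.
At the codimension one points near $x$, the cover is \'etale and $\omega$ generates the pullback of $\omega_{\F}$.
Since $\F \subseteq \TT_X$, this gives (A1).
By Lemma \ref{lem:discrepancy}(1), the numbers $a_v(\omega)$ are positive multiples of log-discrepancies of $\F$.
\end{proof}

\subsection{Semistable Models}
\label{subsec:semistable}

The problem being local, we take $X$ to be projective whenever we use the following construction.

\begin{construction}
\label{cons:model}
Fix $\omega$ and an affine open neighbourhood $X^{\circ}$ of $x$.
Choose a projective birational morphism $X_1 \to X$ such that the preimage of $x$ is the support of a Cartier divisor, and such that $X_1$ maps to a projective model $Z_1$ of $K$.

By semistable reduction (\cite[Theorem 4.7]{ALT}), there are an alteration $Z \to Z_1$ and a modification $Y$ of the main component of $X_1 \times_{Z_1} Z$ with the following properties.
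The varieties $Y$ and $Z$ are smooth and projective.
The preimage of any prescribed proper closed subset of $X_1$ lies in a simple normal crossings divisor $D \subseteq Y$.
In suitable \'etale coordinates, $f : Y \to Z$ is given by
\begin{equation}
\label{eq:semistable}
z_j = \prod_{i \in I_j} y_i \qquad (1 \leq j \leq c),
\end{equation}
with the $I_j$ disjoint and non-empty.
In these coordinates, $D$ is a union of coordinate hyperplanes, including those indexed by $I_j$ whenever $|I_j| > 1$.

Let $h : Y \to X$ be the induced morphism and let $T = h^{-1}(x)$, with its reduced structure.
We choose the closed subset so that $D$ contains the divisors $T$ and $h^{-1}(X \setminus X^{\circ})$, and the horizontal poles of $\omega$.
Zeros and poles of $\omega$ on $Y$ always refer to $\omega$ as a rational section of $\omega_{Y/Z}$.
\end{construction}

Let $D^h$ be the horizontal part of $D$.
By \eqref{eq:semistable}, $f$ is flat and smooth in codimension one, and $\omega_{Y/Z}(D^h)$ is locally generated by a wedge of logarithmic differentials.
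Therefore
\begin{equation}
\label{eq:read}
a_E(\omega) = \ord_E \omega + \epsilon(E) \quad\text{and}\quad a_v(\omega) \geq v(\Div \omega + D^h)
\end{equation}
for all prime divisors $E \subseteq Y$ and all $v$.
In particular, (A2) holds if and only if $\Div \omega + D^h$ is effective near $T$, and an admissible form is strict if and only if it has no poles near $T$.

The extension $k(Y)/L$ is obtained by extending $K$, so it is unramified at horizontal divisors.
Let $X'$ be the normalisation of $X$ in $k(Y)$.
By Lemma \ref{lem:discrepancy}(1), a form which is admissible (resp.\ strict) at $x$ remains so at every point of $X'$ over $x$.
Replacing $(X,x)$ by $X'$ and such a point makes $h$ birational, and replaces $T$ by one of its connected components.
We then speak of a \emph{birational semistable model}.

\subsection{Log-canonical Centres}
\label{subsec:centre}

Bertini's theorem fails for foliations, so we cannot create a log-canonical centre by adding general hypersurfaces.
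We use the generic hypersurface instead, a device familiar from \cite{Mus22}.

\begin{lemma}
\label{lem:centred}
Let $\omega$ be admissible at $x$.
Then, for some $e \geq 0$, a normal finite cover of $X \times \mathbb{A}^e$ carries a form which is centred at a point over $(x,0)$.
\end{lemma}

\begin{proof}
Take a semistable model on which $\m$ is invertible, and let $\ell$ be the minimum of $a_E(\omega)/\ord_E \m$ over the components $E$ of $T$.
By \eqref{eq:read}, $a_v(\omega) \geq \ell\, v(\m)$ whenever the centre of $v$ contains $x$, with equality for some $v_0$ whose centre is $x$.
We may assume $\ell > 0$.

Choose $n \geq 1$ with $\ell n \in \mathbb{Z}$.
On $X \times \mathbb{A}^{n-1}$, let $g_1, \dots, g_m$ be non-zero generators of
$\mathfrak{a} = \m^{2\ell n} + (u_1^{2n}, \dots, u_{n-1}^{2n})$ at $(x,0)$.
On $X \times \mathbb{A}^{n-1} \times \mathbb{A}^m$, set
\[
\Phi = \sum_i g_i t_i, \qquad \Psi = \sum_i t_i^{2m-1}, \qquad \tilde{\omega} = \omega \wedge \bigwedge_j du_j \wedge \bigwedge_i dt_i.
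\]
We adjoin $\sqrt{\Phi\Psi}$, normalise, and claim that $\omega' = \tilde{\omega}/\sqrt{\Phi\Psi}$ is centred.

The form $\tilde\omega$ satisfies (A1).
If a prime divisor $E'$ lies over $E$ with ramification index $\kappa$, then $a_{E'}(\omega') \leq \kappa\,(\epsilon(E) - \frac12 \ord_E \Phi\Psi)$.
Either $\kappa=1$, or $\kappa=2$ and $\ord_E \Phi\Psi \geq 1$.
In both cases (A1) follows.

Let $v$ be a divisorial valuation whose centre contains $(x,0,0)$.
Put $\mu = \min_i v(t_i)$ and $\alpha = a_{v|L}(\omega) + \sum_j v(u_j)$.
Each of the $n$ summands of $\alpha$ is at least $v(\mathfrak{a})/2n$, so $2\alpha \geq v(\mathfrak{a})$.
For $G \in \{\Phi, \Psi\}$ and any one index $i$, we may replace $dt_i$ by $dG/\partial_{t_i} G$ in $\tilde\omega$.
Lemma \ref{lem:discrepancy}(2) then gives
\[
a_v(\tilde\omega) \geq \alpha + v(G) + (m-1)\mu - \min_i v(\partial_{t_i} G).
\]
The last minimum is $v(\mathfrak{a})$ for $\Phi$, and $(2m-2)\mu$ for $\Psi$.
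Adding the two inequalities yields $2a_v(\tilde\omega) \geq v(\Phi\Psi)$, which is (A2).

Finally, let $v$ be the monomial extension of $v_0$ with $v(u_j) = \ell\, v_0(\m)$ and $v(t_i) = 1$.
Its centre is $(x,0,0)$, and $2a_v(\tilde\omega) = 2\ell n\, v_0(\m) + 2m = v(\Phi\Psi)$.
\end{proof}

\section{Periods as First Integrals}
\label{sec:periods}

We attach a cycle to every point of $T$ (\S\ref{subsec:evaluation} and \S\ref{subsec:lifting}), and show that the resulting periods glue (\S\ref{subsec:gluing}).

In this section, $k = \CC$, the form $\omega$ is admissible at $x$, and we fix a birational semistable model.
Among the prime divisors of $Y$ which lie over $X \setminus X^{\circ}$ or are poles of $\omega$, let $N$ be the union of the horizontal ones and $N'$ the union of the vertical ones.
By \eqref{eq:read}, $N'$ is disjoint from $T$, and $\omega$ is a regular section of $\omega_{Y/Z}(N)$ near $T$.
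Let $Z^{\circ} \subseteq Z \setminus f(N')$ be a dense open subset over which $f$ is smooth.

An irreducible component $S$ of a fibre $Y_z$ is smooth of dimension $r$.
It meets the union of $N$ and the other components in a simple normal crossings divisor $\partial S$, and $\omega_{Y/Z}(N)|_S = \omega_S(\partial S)$.
The morphism $f$ is smooth along $S^{\circ} = S \setminus \partial S$.
For dimension reasons, a vertical divisor meets $Y_z$ in a union of components.
Hence, if $S$ meets $T$, then $S^{\circ}$ is disjoint from $N \cup N'$.

\subsection{Evaluation of Forms}
\label{subsec:evaluation}

Let $\Gamma_0 \subseteq X \times Z$ be the image of $Y$, let $\Gamma$ be its normalisation, and let $p : Y \to \Gamma$ be the induced birational morphism.
Set $\mathscr{E} = f_*\omega_{Y/Z}(N)$.
The next lemma is a form of the effectivity of the boundary on a log leaf \cite{AD13}; the argument with derivations is in the spirit of Seidenberg \cite{Sei66}.

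\begin{lemma}
\label{lem:evaluation}
Let $y \in T$ and $z = f(y)$.
\begin{enumerate}
\item For every germ $\eta \in \mathscr{E}_z$, the rational function $\eta/\omega$ is regular at $p(y) \in \Gamma$.
\item Some component $S$ of $Y_z$ meets $p^{-1}(p(y))$ and has $\dim h(S) = r$.
For any such $S$, we have $\omega|_S \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E \subseteq \Gamma$ be a prime divisor through $p(y)$, identified with its strict transform on $Y$.
Its centre on $X$ contains $x$.
If $E \subseteq N$, then $E$ is a pole of $\omega$ and at most a simple pole of $\eta$.
Otherwise $\eta$ is regular along $E$.
As $\Gamma$ is normal, it is enough to show that $\ord_E \omega \leq 0$.
We use that $\Gamma \to X \times Z$ is finite.

If $E$ is vertical, choose $g_1, \dots, g_r \in \OO_{X,x}$ restricting to a transcendence basis of $\CC(E)$ over $\CC(f(E))$.
Then $dg_1 \wedge \dots \wedge dg_r$ generates $\omega_{Y/Z}$ at the generic point of $E$, and we conclude by (A1).

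If $E$ is horizontal, choose $g_2, \dots, g_r \in \OO_{X,x}$ restricting to a transcendence basis of $\CC(E)$ over $K$.
By (A1), the $K$-derivation
\[
\partial(g) = (dg \wedge dg_2 \wedge \dots \wedge dg_r)/\omega
\]
preserves the subring $O \subseteq \OO_E$ generated by $K$ and $\OO_{X,x}$.
Put $a = \ord_E\omega + 1$.
Whenever $\ord_E g > 0$, we have $\ord_E \partial(g) = \ord_E g - a$.
Suppose $a \geq 2$.
Since $\Frac O = L$, some $g \in O$ has order not divisible by $a$.
Applying $\partial$ repeatedly gives an element of $O$ of negative order, a contradiction.

(2) A component of $\Gamma_z$ through $p(y)$ has dimension at least $r$ and is finite over $X$.
It is therefore the image of a component $S$ as required.
Choose $g_i \in \OO_{X,x}$ with $dg_1 \wedge \dots \wedge dg_r$ non-zero on $S$.
By (A1), $\omega|_S \neq 0$.
\end{proof}

\subsection{Lifting to Cycles}
\label{subsec:lifting}

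We recall some Hodge theory (\cite{DB81}, \cite[\S 6.1]{Kol13}).
Let $V$ be a reduced projective scheme and let $V' \subseteq V$ be a reduced closed subscheme with ideal $\mathscr{I}$.
There are maps, functorial in the pair $(V,V')$,
\begin{equation}
\label{eq:dubois}
H^i_c(V \setminus V', \CC) \longrightarrow H^i(V, \mathscr{I}) \longrightarrow \mathrm{Gr}^0_F H^i_c(V \setminus V', \CC),
\end{equation}
whose composition is the natural projection.
If $V$ and $V'$ are Du Bois, the second map is an isomorphism.
This is the case when both are \'etale locally unions of coordinate subspaces.

Deligne's bigrading $I^{a,b}$ is preserved by morphisms of mixed Hodge structures (\cite[\S 3.1]{PS08}), and $\bigoplus_b I^{0,b}$ maps isomorphically onto $\mathrm{Gr}^0_F$.
Composing the inverse of this isomorphism with the second map of \eqref{eq:dubois}, we obtain a \emph{functorial} map
\[
\theta : H^r(V, \mathscr{I}) \longrightarrow H^r_c(V \setminus V', \CC).
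\]
In the Du Bois case, $\theta$ is a section of the first map of \eqref{eq:dubois}.

Let $f^{\circ}$ be the restriction of $f$ to $Y \setminus N$.
By \eqref{eq:semistable}, $Y_z$ and $N_z$ are Du Bois.
Thus, for all $i$ and $z$, the composition
\[
H^i_c(Y_z \setminus N, \CC) = (R^if^{\circ}_!\CC)_z \to (R^if_*\OO_Y(-N))^{\mathrm{an}}_z \to H^i(Y_z, \OO_{Y_z}(-N))
\]
is surjective.
By cohomology and base change, the sheaves $R^if_*\OO_Y(-N)$ are locally free and commute with base change.
By duality, the same holds for $\mathscr{E}$, and $\mathscr{E}^{\vee} = R^rf_*\OO_Y(-N)$.

By Lemma \ref{lem:evaluation}(1), $\eta \mapsto \eta/\omega$ defines a section $\mathrm{ev}$ of $f^*\mathscr{E}^{\vee}$ over $T$.
For $y \in T$ and $z = f(y)$, its value $\mathrm{ev}_y$ lies in $H^r(Y_z, \OO_{Y_z}(-N))$ and depends only on $p(y)$.
Define
\[
\gamma_y = \theta(\mathrm{ev}_y) \in H^r_c(Y_z \setminus N, \CC) = (R^rf^{\circ}_!\CC)_z.
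\]
This is the germ of a section $z' \mapsto \gamma_y(z')$.
For $g \in \OO(X^{\circ})$ and $z' \in Z^{\circ}$ close to $z$, the form $g\omega$ is regular and closed on $Y_{z'} \setminus N$.
We may thus define the \emph{period}
\[
\rho_y(g)(z') = \int_{Y_{z'} \setminus N} \gamma_y(z') \wedge g\omega.
\]

\begin{lemma}
\label{lem:period}
Suppose that $y \in T$ lies on a component $S$ of $Y_z$ with $\omega|_S \neq 0$.
There are a ball $\mathbb{B}$ around $z$, an open set $\Omega \subseteq f^{-1}(\mathbb{B}) \setminus (N \cup N')$ with $\Omega_z \subseteq S^{\circ}$, and a closed $r$-form $\sigma$ on $\Omega$ with support proper over $\mathbb{B}$, such that the operator
\[
P(\phi)(z') = \int_{\Omega_{z'}} \sigma \wedge \phi\,\omega
\]
has the following properties.
\begin{enumerate}
\item It sends holomorphic functions on $\Omega$ to holomorphic functions on $\mathbb{B}$.
\item For $g \in \OO(X^{\circ})$, the function $P(g)$ extends $\rho_y(g)$.
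\item If $\omega|_S \in H^0(S, \omega_S(\partial S))$, then $P(1)(z) \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a linear functional $\lambda$ on $H^0(S, \omega_S(\partial S))$ such that $\lambda(\alpha) = (\alpha/\omega|_S)(y)$ whenever this ratio is regular at $y$.
View $\lambda$ as an element of $H^r(S, \OO_S(-\partial S))$.

Let $V' \subseteq Y_z$ be the union of $N_z$ and the components other than $S$.
Its ideal is $\OO_S(-\partial S)$.
The inclusion of this ideal in $\OO_{Y_z}(-N)$ is Serre dual to the restriction of forms to $S$, so it sends $\lambda$ to $\mathrm{ev}_y$.
Apply the functoriality of $\theta$ to
\[
(S, \partial S) \longrightarrow (Y_z, V') \longleftarrow (Y_z, N_z).
\]
It shows that $\gamma_y$ is the extension by zero of $\theta(\lambda) \in H^r_c(S^{\circ}, \CC)$.

Represent $\theta(\lambda)$ by a closed form with compact support in a relatively compact open set $S' \subseteq S^{\circ}$.
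As $f$ is a submersion along $S^{\circ}$, we can extend $S'$ to an open set $\Omega$, disjoint from $N \cup N'$, which is diffeomorphic to $S' \times \mathbb{B}$ over a small ball $\mathbb{B}$.
Let $\sigma$ be the pullback of our form.
It defines a section of $R^rf^{\circ}_!\CC$ with germ $\gamma_y$, which proves (2).

The component $\sigma^{0,r}$ is $\bar\partial$-closed, hence so is $\sigma^{0,r} \wedge \phi\,\omega \wedge dz_1 \wedge \dots \wedge dz_c$.
Its direct image is $P(\phi)\,dz_1 \wedge \dots \wedge dz_c$, which proves (1).
Finally, $\sigma^{0,r}|_S$ is a Dolbeault representative of $\lambda$.
Under the assumption of (3), $P(1)(z)$ is therefore a non-zero multiple of $\lambda(\omega|_S) = 1$.
\end{proof}

By Lemma \ref{lem:evaluation}(2), any $y \in T$ can be moved within its fibre of $p$ so that Lemma \ref{lem:period} applies.
This does not change $\gamma_y$.
Hence $\rho_y(g) \in \OO^{\mathrm{an}}_{Z,f(y)}$ for \emph{every} $y \in T$.

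\subsection{Gluing of Periods}
\label{subsec:gluing}

\begin{proposition}
\label{prop:periods}
There is a linear map $\rho : \OO(X^{\circ}) \to \OO^{\mathrm{an}}_{X,x} \cap C$ such that $h^*\rho(g) = f^*\rho_y(g)$ near every $y \in T$.
If $a, b \in \OO(X^{\circ})$ and $b/a \in K$, then $\rho(b) = (b/a)\rho(a)$.
\end{proposition}

\begin{proof}
Let $\iota : W \to T$ be a morphism from a smooth projective curve, and let $(Y_W, N_W)$ be the base change of $(Y,N)$ along $f\iota$.
Both schemes are reduced, being flat over $W$ with reduced fibres.
Since $\dim W = 1$, the Leray spectral sequence shows that
\[
H^r(Y_W, \OO(-N_W)) \longrightarrow H^0(W, (f\iota)^*\mathscr{E}^{\vee})
\]
is surjective.
Lift $\iota^*\mathrm{ev}$ and apply $\theta$.
We obtain a class in $H^r_c(Y_W \setminus N_W, \CC)$, and thus a global section of $(f\iota)^{-1}R^rf^{\circ}_!\CC$.
By functoriality of $\theta$, its germ at $w \in W$ is $\gamma_{\iota(w)}$.
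It follows that $w \mapsto \rho_{\iota(w)}(g)$ is a section of $(f\iota)^{-1}\OO^{\mathrm{an}}_Z$.

Fix $y_0 \in T$ and a holomorphic function $\varphi$ representing $\rho_{y_0}(g)$.
The components of $T$ are smooth, so we may use straight segments in \'etale coordinates to join $y_0$ to any nearby $y \in T$.
Such a path stays close to $y_0$ and lifts to a curve $W$ as above.
By analytic continuation along it, $\rho_y(g)$ is the germ of $\varphi$ at $f(y)$.

The germs $f^*\rho_y(g)$ therefore glue to a holomorphic function near the compact set $T$.
It descends to $X$, because $X$ is normal and $h$ is proper and birational.
It is a first integral, since it locally comes from $Z$.
The last assertion holds because $b/a$ is constant on general fibres of $f$.
\end{proof}

\section{Construction of the Quotient}
\label{sec:quotient}

We isolate two properties which yield a quotient (\S\ref{subsec:good}), and establish them in the presence of a centred form (\S\ref{subsec:reynolds} and \S\ref{subsec:algebraisation}).

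\subsection{Good Germs}
\label{subsec:good}

\begin{definition}
A \emph{Reynolds operator} is a continuous $C$-linear map $R : \hat{A} \to C$ with $R(1)=1$.
The germ $(X,x)$ is \emph{good} if it has a Reynolds operator and $B$ is dense in $C$.
\end{definition}

\begin{lemma}
\label{lem:good}
If a Reynolds operator exists, then $C$ is a quotient of a power series ring $k[[t_1, \dots, t_n]]$, and its adic topology is induced by that of $\hat{A}$.
If $(X,x)$ is good, the conclusion of part (1) of the Main Theorem holds.
\end{lemma}

\begin{proof}
The ring $C$ is a closed local subring of $\hat{A}$ with residue field $k$.
Every ideal $I \subseteq C$ satisfies $I\hat{A} \cap C = I$, so $C$ is Noetherian.
Generators $b_1, \dots, b_n$ of its maximal ideal $\m_C$ define a map $k[[t]] \to C$, which is surjective by successive approximation.
The two topologies agree by Chevalley's lemma.

If $B$ is dense, we may choose the $b_i$ in $B$.
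They are regular on a connected affine \'etale neighbourhood $(U,u)$.
Let $Q$ be the normalisation of $\Spec k[b_1, \dots, b_n]$.
The map $\hat{\OO}_{Q,q(u)} \to \hat{A}$ has image $C$, and it is injective by Lemma \ref{lem:subspace}.
Repeating the construction with any additional element $b \in B$ gives a morphism $Q' \to Q$ which is an isomorphism on complete local rings, hence \'etale at the marked point.
Thus $b \in \OO^h_{Q,q(u)}$, and $B = \OO^h_{Q,q(u)}$.
\end{proof}

\begin{lemma}
\label{lem:descent}
Let $(X',x') \to (X,x)$ be either a normal finite cover or the projection from $(X \times \mathbb{A}^e, (x,0))$.
If $(X',x')$ is good, so is $(X,x)$.
In the finite case, $\dim C' = \dim C$.
\end{lemma}

\begin{proof}
Let $\tau : \hat{A}' \to \hat{A}$ be the normalised trace in the first case, and restriction to $X \times \{0\}$ in the second.
It is a continuous $\hat{A}$-linear retraction, it maps $A'$ to $A$, and it commutes with $\mathrm{Der}_K(L)$.
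Hence $\tau(C') = C$ and $\tau(B') = B$.
So $B$ is dense in $C$, and $\tau R'|_{\hat{A}}$ is a Reynolds operator.

In the finite case, the minimal polynomial of an element of $C'$ has coefficients in the normal domain $\hat{A}$.
Differentiating it shows, by minimality, that they lie in $C$.
Thus $C'$ is integral over $C$.
\end{proof}

\subsection{The Reynolds Operator}
\label{subsec:reynolds}

For the rest of this section, $k = \CC$, the form $\omega$ is admissible, and we fix a birational semistable model such that some component $E$ of $T$ has $a_E(\omega) = 0$.

For $y \in T$, we view $\hat{A}$ and $\hat{\OO}_{Z,f(y)}$ as closed subrings of $\hat{\OO}_{Y,y}$ (Lemma \ref{lem:subspace}).
An element of $C$ is killed by all vector fields tangent to $f$.
In the coordinates \eqref{eq:semistable}, these include $y_i\partial_{y_i} - y_{i'}\partial_{y_{i'}}$ for $i, i' \in I_j$, and $\partial_{y_i}$ for $i \notin \bigcup_j I_j$.
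Hence
\begin{equation}
\label{eq:integrals}
C \subseteq \hat{\OO}_{Z,f(y)} \quad \text{inside } \hat{\OO}_{Y,y}.
\end{equation}

Suppose that $E$ is horizontal, and let $y \in E$ be general.
An element of $C$ vanishing at $x$ vanishes on $E$, which is smooth over $Z$ at $y$.
By \eqref{eq:integrals} it is zero.
So $C = \CC$, and $(X,x)$ is good.
From now on we assume that $E$ is vertical.

\begin{proposition}
\label{prop:reynolds}
There is a Reynolds operator $R$ such that $\sum \beta_i g_i = 0$ implies $\sum \beta_i R(g_i) = 0$, for all $\beta_i \in K$ and $g_i \in \hat{A}$.
\end{proposition}

\begin{proof}
Let $y \in E$ be general, let $z = f(y)$, and let $\n$ be the maximal ideal of $z$.
The unique component $S$ of $Y_z$ through $y$ is contained in $E$, so $h(S) = x$.
Since $\ord_E\omega = 0$ and $S \subseteq T$, the form $\omega|_S$ is a non-zero section of $\omega_S(\partial S)$.
Let $P$ be the operator of Lemma \ref{lem:period}.
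By part (3) of that lemma, $\rho(1)$ is a unit.
Set $R(g) = \rho(g)/\rho(1)$ for $g \in \OO(X^{\circ})$.

If $\phi$ vanishes to order $\nu$ along $S^{\circ}$, then $|\phi| = O(|z'-z|^{\nu})$ on the support of $\sigma$, so $P(\phi) \in \n^{\nu}$.
This applies to every $g \in \m^{\nu}$, because $h(S)=x$.
Hence $R$ is continuous, and it extends to a map $R : \hat{A} \to C$.

Suppose that $\sum \beta_i g_i = 0$ in $\hat{\OO}_{Y,y}$, with $\beta_i \in \hat{\OO}_{Z,z}$ and $g_i \in \hat{A}$.
Choose $\beta_i' \in \OO_{Z,z}$ and $g_i' \in \OO(X^{\circ})$ congruent to these modulo $\n^{\nu}$ and $\m^{\nu}$ respectively.
The ideal of $S$ at $y$ is generated by $\n$ and contains $\m$.
So $\phi = \sum \beta_i' g_i'$ vanishes to order $\nu$ along $S$ near $y$, and thus along all of $S^{\circ}$.
Therefore $\sum \beta_i' P(g_i') = P(\phi) \in \n^{\nu}$.
Letting $\nu \to \infty$ gives $\sum \beta_i R(g_i) = 0$.

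This proves the assertion about $K$, after clearing denominators.
By \eqref{eq:integrals}, it also proves that $R$ is $C$-linear.
\end{proof}

\subsection{Algebraisation}
\label{subsec:algebraisation}

Let $b_1, \dots, b_n$ generate $\m_C$.
Let $\mathcal{Z} \subseteq \Spec C \times Z$ be the closure of the image of the generic point of $\Spec \hat{A}$.

\begin{lemma}
\label{lem:dimension}
We have $\dim \mathcal{Z} \leq c$.
\end{lemma}

\begin{proof}
A closed point of $\mathcal{Z}$ has the form $(\m_C, z)$.
Let $\zeta = (\zeta_1, \dots, \zeta_c)$ be local parameters at $z$, and consider the ideals of $\Gamma_0$ and $\mathcal{Z}$,
\[
I = \ker(\OO_{X,x} \otimes \OO_{Z,z} \to L), \qquad J = \ker(C \otimes \OO_{Z,z} \to \Frac \hat{A}).
\]
Applying $R$ to coefficients gives a continuous retraction $\hat{A}[[\zeta]] \to C[[\zeta]]$.
By Proposition \ref{prop:reynolds}, it maps $I$ into $J$.
Passing to closures, we obtain
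\begin{equation}
\label{eq:contraction}
I\hat{A}[[\zeta]] \cap C[[\zeta]] \subseteq JC[[\zeta]].
\end{equation}

For each of the finitely many points $w \in \Gamma$ over $(x,z)$, choose $y_w \in p^{-1}(w)$.
By flatness of completion and Lemma \ref{lem:subspace}, the maps
\[
\hat{A}[[\zeta]]/I\hat{A}[[\zeta]] \longrightarrow \prod_w \hat{\OO}_{\Gamma,w} \longrightarrow \prod_w \hat{\OO}_{Y,y_w}
\]
are injective.
By \eqref{eq:integrals}, the image of $b_i$ in $\hat{\OO}_{Y,y_w}$ is a power series $\beta_{i,w}(\zeta)$ without constant term.
By \eqref{eq:contraction}, $\prod_w (b_i - \beta_{i,w}(\zeta))$ lies in $JC[[\zeta]]$.
Each $b_i$ is thus nilpotent modulo $(J, \zeta)$.
So the complete local ring of $\mathcal{Z}$ at $(\m_C,z)$ has an ideal of definition with $c$ generators.
\end{proof}

We now use nested Artin approximation (\cite[Theorem 3.7]{Pop86}), in the following form.
Suppose that a system of polynomial equations over $\CC[t,\xi]$ has a solution in $\CC[[t,\xi]]$, some of whose components depend only on $t$.
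Then it has a solution in the ring $\CC\langle t,\xi\rangle$ of algebraic power series which agrees with the given one to any prescribed order, and in which the same components depend only on $t$.

\begin{proposition}
\label{prop:dense}
The ring $B$ is dense in $C$. Hence $(X,x)$ is good.
\end{proposition}

\begin{proof}
Embed $X^{\circ}$ in an affine space with coordinates $\xi$ and origin $x$, and let $p_j(\xi)$ be its equations.
Lift the $b_i$ to $\CC[[\xi]]$.
Embed $Z$ in a projective space with coordinates $\mathsf{S} = (\mathsf{S}_0, \dots, \mathsf{S}_m)$, and let $X \dashrightarrow Z$ be given by polynomials $s_i(\xi)$, with $s_0 \neq 0$ on $X$.

Let $F_l \in \CC[[t]][\mathsf{S}]$ be finitely many forms in $\mathsf{S}$ generating the homogeneous prime ideal of $\mathcal{Z}$.
By Lemma \ref{lem:dimension} and the dimension formula, $\CC[[t,\mathsf{S}]]/(F)$ has dimension at most $c+1$.
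Thus the $F_l$, together with $c+1$ further elements, generate an ideal containing a power of $(t,\mathsf{S})$.
By Nakayama's lemma, this remains true if the coefficients of the $F_l$ are changed to sufficiently high order.

Put $G_i = t_i - b_i(\xi)$.
Since $F_l(b,s) = 0$ in $\hat{A}$, there are identities
\[
F_l(t, s(\xi)) = \sum_i H_{li}\, G_i + \sum_j M_{lj}\, p_j(\xi) \quad \text{in } \CC[[t,\xi]].
\]
Regard $G_i$, $H_{li}$, $M_{lj}$ and the coefficients of the $F_l$ as unknowns, the last depending only on $t$.
Take an algebraic solution $F', G', H', M'$ agreeing with the given one to order $\nu \gg 0$.
By the implicit function theorem, $G' = 0$ has a solution $t = b'(\xi)$ in algebraic power series, with $b' \equiv b$ modulo $(\xi)^{\nu}$.
Then $F_l'(b', s) = 0$ in $A$.

Let $\lambda$ be a coordinate on $\mathbb{A}^1$.
As the $F'_l$ are homogeneous, we obtain a local homomorphism
\[
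\CC\langle t, \mathsf{S}\rangle/(F') \longrightarrow \OO^h_{X \times \mathbb{A}^1, (x,0)}, \qquad t_i \mapsto b_i', \quad \mathsf{S}_i \mapsto \lambda s_i.
\]
Its image is a quotient of a ring of algebraic power series and has dimension at most $c+1$, so it has transcendence degree at most $c+1$.
Its field of fractions contains $K(b')$, as well as $\lambda s_0$, which is transcendental over $K(b')$.
The $b_i'$ are therefore algebraic over $K$, and lie in $B$.
For $\nu \gg 0$, Lemma \ref{lem:good} gives $b_i' \equiv b_i$ modulo $\m_C^2$, so $\CC[b']$ is dense in $C$.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

We treat log-canonical points in \S\ref{subsec:lc} and canonical points in \S\ref{subsec:canonical}.
Three lemmas, on completions, de Rham cohomology and the base field, are deferred to \S\ref{subsec:auxiliary}.

\subsection{Log-canonical Singularities}
\label{subsec:lc}

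\begin{proposition}
\label{prop:lc}
If some form is admissible at $x$, then $(X,x)$ is good.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:field}, we may assume $k = \CC$.
By Lemmas \ref{lem:centred} and \ref{lem:descent}, we may assume that $a_v(\omega) = 0$ for a valuation $v$ with centre $x$.
In Construction \ref{cons:model}, choose $X_1$ so that $v$ is a divisor on it, and let $E \subseteq Y$ be a prime divisor dominating that one.
Then $a_E(\omega) = 0$.
By Lemma \ref{lem:descent}, we may replace $X$ by its normalisation in $\CC(Y)$, and $x$ by the image of $E$.
We conclude by \S\ref{subsec:reynolds} and Proposition \ref{prop:dense}.
\end{proof}

\begin{proof}[Proof of part (1) of Main Theorem]
By Lemma \ref{lem:index} and Proposition \ref{prop:lc}, a finite cover of $(X,x)$ is good.
Apply Lemmas \ref{lem:descent} and \ref{lem:good}.
\end{proof}

\begin{proof}[Proof of Corollary A]
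The map $\OO_{Q,q(u)} \to \hat{A}$ is a faithfully flat map followed by a split one, so it is pure.
Hence $\OO_{Q,q(u)} \to \OO_{U,u}$ is pure.
For rings essentially of finite type over $k$, having rational singularities and being of klt type both descend to pure subrings (\cite{Bou87} and \cite{Zhu24}).
\end{proof}

\subsection{Canonical Singularities}
\label{subsec:canonical}

Lemma \ref{lem:centred} does not preserve strictness, so here we work with the periods directly.

\begin{proposition}
\label{prop:canonical}
If some form is strict at $x$, then $\dim C = c$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:field}, we may assume $k=\CC$.
By Proposition \ref{prop:lc} and Lemma \ref{lem:good}, $C$ is a complete local ring of a variety whose function field is algebraic over a subfield of $K$ or, at any rate, consists of elements algebraic over $K$.
Thus $\dim C \leq c$.
By Lemma \ref{lem:descent}, we are free to pass to finite covers.
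By Lemma \ref{lem:subspace}, it then suffices to prove that $K \subseteq \Frac C$.

We first arrange that $\rho(1) \neq 0$.
Take a birational semistable model and a component $S \subseteq Y_z$ as in Lemma \ref{lem:evaluation}(2).
The polar divisor $\Xi$ of $\omega|_S$, as a section of $\omega_S(\partial S)$, is disjoint from $T$.
Choose a section $s$ of a very ample line bundle on $X$ such that $s(x) \neq 0$ and $h^*s$ vanishes on the scheme $\Xi$, and let $s'$ be a general section.
Replace $\omega$ by $(s/s')\,\omega$, which is still strict.
Now $\omega|_S$ has at most simple poles along the simple normal crossings divisor $\partial S + \Div(h^*s'|_S)$.
Its pullback under any generically finite morphism from a smooth variety thus has at most simple poles.

By strictness, no horizontal pole of $\omega$ meets $T$.
Shrink $X^{\circ}$ so that it avoids their images.
Apply Construction \ref{cons:model} again, with $X_1 = Y$ and $Z_1 = Z$, to get $\tilde{Y} \to \tilde{Z}$.
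As $f$ is flat, $Y \times_Z \tilde{Z}$ is irreducible, so some component $\tilde{S}$ of a fibre of $\tilde{Y}$ maps onto $S$.
As in the proof of Lemma \ref{lem:evaluation}(2), we can write $\omega = \phi^{-1}dg_1 \wedge \dots \wedge dg_r$ with $\phi, g_i \in \OO_{X,x}$ and $\phi|_S \neq 0$.
Hence $\omega|_{\tilde{S}}$ is the pullback of $\omega|_S$.

Replace $X$ by its normalisation in $\CC(\tilde{Y})$, and $x$ by a preimage lying on the image of $\tilde{S}$, and drop the tildes.
The form $\omega|_S$ is non-zero, is regular on $S^{\circ}$, and has at most simple poles.
By Lemma \ref{lem:period}, $P(1)(z) \neq 0$.
Moreover, $N$ now lies over $X \setminus X^{\circ}$.

Let $a \in \OO(X^{\circ})$ be non-zero, and let $z' \in \mathbb{B}$ be general.
Then $M = Y_{z'} \setminus N = Y_{z'} \cap h^{-1}(X^{\circ})$ is smooth.
It is projective and birational over a closed subvariety $V \subseteq X^{\circ}$, and neither $a$ nor $\omega$ vanishes identically on it.
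By Lemma \ref{lem:derham}, $\omega|_M$ is cohomologous to $ag\,\omega|_M$ for some $g \in \OO(X^{\circ})$.
Therefore
\[
P(ag)(z') = P(1)(z') \neq 0,
\]
so $\rho(ag) \neq 0$.
If $b \in \OO(X^{\circ})$ and $b/a \in K$, Proposition \ref{prop:periods} gives $b/a = \rho(bg)/\rho(ag) \in \Frac C$.
\end{proof}

\begin{proof}[Proof of part (2) of Main Theorem]
By Lemma \ref{lem:index}, Proposition \ref{prop:canonical} and Lemma \ref{lem:descent}, $\dim Q = c$.
So $\F|_U \subseteq \TT_{U/Q}$ is an inclusion of sheaves of generic rank $r$.
\end{proof}

\begin{proof}[Proof of Corollary B]
A dense open substack of $\mathcal{X}$ is a gerbe over a variety $Z$ of dimension $\dim \mathcal{X} + e$ (\cite[Tag 06RC]{Stacks}).
Over this substack, $X \times_{\mathcal{X}} X \to X \times_Z X$ is smooth and surjective.
So $\F$ is generically $\TT_{X/Z}$, and the Main Theorem applies with $c = \dim \mathcal{X} + e$.

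The smooth morphism $U \to \mathcal{X}$ factors through a representable \'etale morphism $\mathcal{U} \to \mathcal{X}$, in such a way that $U \to \mathcal{U}$ is smooth and surjective with geometrically connected fibres (\cite[Th\'eor\`eme 2.5.2]{Rom11}).
Let $s,t : U \times_{\mathcal{U}} U \to U$ be the projections.
The morphism $qt$ has zero derivative along the fibres of $s$, which are smooth and connected, and it agrees with $qs$ on the diagonal.
Hence $qs = qt$, and $q$ descends to $\mathcal{U}$.
\end{proof}

\begin{proof}[Proof of Proposition C]
Let $X$ be the blow-up of $(\mathbb{P}^1)^3$ at $(0,0,0)$ and $(\infty,\infty,\infty)$, with exceptional planes $E_0$ and $E_{\infty}$.
Let $\F$ be the saturated foliation tangent to the diagonal $\mathbb{G}_m$-action.
It is regular along $E_0$ and $E_\infty$.
Its only singularities are the six remaining fixed points, where it is generated by $y_1\partial_{y_1} + y_2\partial_{y_2} - y_3\partial_{y_3}$ in suitable toric coordinates.

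At such a point $\omega_{\F}$ is generated by $\dlog y_1$, so all log-discrepancies are non-negative.
A horizontal valuation is zero on $y_1y_3$ and $y_2y_3$.
If it is centred in this chart, it is therefore zero on each $y_i$, and its centre meets the regular locus of $\F$.
Regular foliations are canonical (\cite[\S 1.5]{Bon26}), so $\F$ is canonical.

Let $\pi$ be a morphism from $X$ to a variety which is constant on general leaves.
It is then $\mathbb{G}_m$-invariant.
Let $S$ be the strict transform of $\mathbb{P}^1 \times \mathbb{P}^1 \times \{0\}$.
The closure of a general orbit in $S$ contains $(\infty,\infty,0)$, so $\pi(S)$ is a point.
As $S \cap E_0$ is a line in $E_0 \cong \mathbb{P}^2$, the image $\pi(E_0)$ is also a point.
The closure of a general orbit in $X$ meets $E_0$, so $\pi$ is constant.
\end{proof}

\subsection{Auxiliary Results}
\label{subsec:auxiliary}

The second part of the next lemma is a case of Zariski's subspace theorem.

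\begin{lemma}
\label{lem:subspace}
Let $v$ be a closed point of a normal variety $V$.
\begin{enumerate}
\item If $O \subseteq \hat{\OO}_{V,v}$ is the image of a local homomorphism from a power series ring over $k$, then $k(V) \cap \Frac O$ has transcendence degree at most $\dim O$.
\item A dominant morphism $(V,v) \to (V',v')$ of normal varieties induces a closed topological embedding $\hat{\OO}_{V',v'} \to \hat{\OO}_{V,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $O$ is finite over a power series ring in $\dim O$ variables.
So the differentials of the elements of $\Frac O$ span a subspace of $\Omega^1_V \otimes \Frac \hat{\OO}_{V,v}$ of dimension at most $\dim O$.
This gives (1).
By (1), the image of the domain $\hat{\OO}_{V',v'}$ has dimension $\dim V'$, so the map in (2) is injective.
Chevalley's lemma gives the topological statement.
\end{proof}

\begin{lemma}
\label{lem:derham}
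Let $M \to V$ be a projective birational morphism from a smooth complex variety of dimension $r$ to an affine variety.
Let $\alpha \in H^0(M,\omega_M)$ and $a \in \OO(V)$ be non-zero.
Then $\alpha$ is cohomologous to $ag\alpha$ for some $g \in \OO(V)$.
\end{lemma}

\begin{proof}
The $\OO(V)$-module $H^0(M,\omega_M)$ is finite of rank one, so some non-zero function multiplies it into $\OO(V)\alpha$.
After replacing $a$ by a multiple, it is thus enough to show that $\alpha$ is cohomologous to an element of $aH^0(M,\omega_M)$.
We may also assume that some ample line bundle on $M$ is trivial where $a \neq 0$.

Blowing up smooth centres does not change $H^0(M,\omega_M)$ and is injective on cohomology.
So we may assume that $E = \{a = 0\} \subseteq M$ has simple normal crossings and supports an ample divisor.
Subtracting a multiple of $\Div a$, we find $G \geq E$, supported on $E$, with $-G$ ample.

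The form $\alpha$ defines a class in $\mathbb{H}^r(M, \Omega^{\bullet}_M(\log E)(-E))$.
For $\nu \geq 1$, the inclusion
\[
\Omega^{\bullet}_M(\log E)(-\nu G) \subseteq \Omega^{\bullet}_M(\log E)(-E)
\]
is a quasi-isomorphism, as all the intermediate residues are non-zero (\cite[Lemma 2.10]{EV92}).
For $\nu \gg 0$, the terms on the left have no higher cohomology, by Serre vanishing.
The class is then represented by a section of $\omega_M(E - \nu G) \subseteq a\,\omega_M$.
Mapping to de Rham cohomology gives the result.
\end{proof}

\begin{lemma}
\label{lem:field}
If Propositions \ref{prop:lc} and \ref{prop:canonical} hold over $\CC$, each holds over $k$.
\end{lemma}

\begin{proof}
The data are defined over a countable algebraically closed field $k_0 \subseteq k$, which we embed in $\CC$.
Admissibility and strictness are unaffected by extensions of algebraically closed fields: this is clear for (A1), and the rest follows from \eqref{eq:read}.
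Let $\hat{A}$, $B$ and $C$ now denote the rings over $k_0$.
The ring $C$ is the common kernel of finitely many continuous derivations, and completed extension of scalars is exact on linearly compact vector spaces.
So $C_{k_1} = C \mathbin{\hat{\otimes}} k_1$ for $k_1 \in \{k, \CC\}$.
Goodness therefore ascends from $k_0$ to $k$.

Suppose the germ over $\CC$ is good.
A $k_0$-linear retraction $\CC \to k_0$ induces a continuous $C$-linear retraction $C_{\CC} \to C$.
Composing it with the Reynolds operator gives a Reynolds operator over $k_0$.
By Lemma \ref{lem:good}, $C = k_0[[t]]/J$, so $C_{k_1} = k_1[[t]]/Jk_1[[t]]$ has the same dimension as $C$.

Finally, choose generators of the maximal ideal of $C_{\CC}$ which are regular on a pointed \'etale neighbourhood of $x$.
Spread them out, together with this neighbourhood, over a finitely generated $k_0$-subalgebra of $\CC$.
Specialising at a general $k_0$-point gives elements of $B$.
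They span $\m_C/\m_C^2$, this being an open condition on a finite jet.
Hence $B$ is dense in $C$.
\end{proof}

\end{document}
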